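\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathsf{N}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\rarr}{\rightarrow}

\title{Incompleteness for Higher-Order Non-Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether every secure program is equivalent to one which can be certified secure. For termination-insensitive non-interference in PCF, the answer is yes at all types of order at most three, and no at order four. At one fixed type of order four, every sound type system, analysis or proof system misses some secure recursion-free program, \emph{together with all its implementations}. In particular, transparent enforcement by program transformation, known to be possible at first order, is impossible in PCF. The construction also gives a short new proof of Loader's undecidability theorem for finitary PCF.
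\end{abstract}

\section{Introduction}

Type systems for information flow and dependency \cite{VSI96,ABHR99,PS03} are justified by non-interference theorems, which say that the public results of a well-typed program are independent of its secrets. Abramsky and Jagadeesan \cite{AJ09} derived such theorems from a single constraint on games, the \emph{Level condition}: the level of a move is bounded by the level of its justifier. They proposed dependency analysis for programming languages, and its automation, as next steps.

These results concern soundness. Our subject is what a sound discipline must give up. Since security is undecidable, some secure programs will be rejected. This need not be a serious loss, because the programmer may be able to write the same function in another way.

\begin{example}
Let $h$ be secret and $x$ public, and consider
\[ \kw{if}\ h=0\ \kw{then}\ x\ \kw{else}\ x \qquad\qquad \kw{if}\ h=0\ \kw{then}\ x\ \kw{else}\ \Omega . \]
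A simple type system rejects both, since they compute a public result under a secret test. For every numeral $h$, the first agrees with the acceptable program $x$. The second reveals something about $h$ by diverging, but never returns different results for different secrets. It is secure in the \emph{termination-insensitive} sense, which is the guarantee given by systems such as \cite{VSI96,PS03}. Supplying a dummy value for $h$ would change its behaviour, so it needs a more careful repair.
\end{example}

The real question is therefore whether any secure \emph{behaviour} is lost. For first-order programs the answer is that none need be. Program rewriting \cite{HMS06} and secure multi-execution \cite{DP10} aim to make every program secure while preserving the meaning of those which already are. Algehed and Flanagan \cite{AF20} settled an open question by showing that this can be achieved for termination-insensitive non-interference, when the inputs are finite data.

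We determine how far this extends to programs whose inputs are functions. In PCF, such a repair exists at every type of order at most three (Theorem~\ref{positive}). At order four it does not, and much more is true (Theorem~\ref{incomplete}):
\begin{quote}
For any sound, effective method of certifying security, there is a specification, consisting of two input-output tests, which is met by a secure program but by no program that the method certifies.
\end{quote}
The method may be a type system, a static analysis, or provability in ZFC. The type of the programs is fixed, and the secret is a single number. By contrast, the termination-sensitive policy loses nothing at any type: there the Level condition is already complete (Proposition~\ref{level}).

\paragraph{Why Undecidability Is Not Enough}
Loader \cite{Loa01} proved that observational equivalence is undecidable in finitary PCF. It follows that security is undecidable even without recursion: a program which evaluates $M\,F$ on its public input $F$, and then returns the secret, is secure just when $M$ is everywhere undefined. But in that case the program is equivalent to $\Omega$, which is easy to certify.

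We need an obstruction that survives rewriting. Suppose that a program returns $0$ on one secret and the public input $F_0$, and returns $1$ on another secret and the public input $F_1$. If some input extends both $F_0$ and $F_1$, then the program leaks, however it is written. A certificate of its security is thus a certificate that $F_0$ and $F_1$ have no common sequential extension. We show that such certificates cannot always exist.

\paragraph{Specific Features of the Construction}
We encode derivations in a small protection system, whose rules create fresh names in the manner of \cite{HRU76}. Its undecidability is the familiar simulation of grammars by Datalog rules \cite{Shm93}. The idea of enlarging a family of simultaneous evaluations by passing under binders comes from the work of Loader \cite{Loa01b} and Urzyczyn \cite{Urz99}.

The difficulty peculiar to PCF is that a term can inspect and forge ground data. We deal with it by a dependency argument. We mark one kind of datum at a time, and show that a term whose result follows the mark must have read a datum of that kind. As far as we know this argument is new. It does not use Loader's theorem, which comes out as a corollary.

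Section~2 fixes the language and the policies. Section~3 describes the encoding, and Section~4 proves the incompleteness theorem. Section~5 gives the matching positive result. Section~6 discusses the scope of the theorems and what remains open.

\section{Programs and Policies}

\subsection{The Language}

We use call-by-name PCF with one ground type $\N$, with fixed-point operators $Y$ and divergent constants $\Omega$ at all types. The type $\N$ has order $0$, and the order of $\sigma\rarr\sigma'$ is $\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\sigma'))$. A term is \emph{recursion-free} if it does not contain $Y$. Convergence of closed recursion-free terms of type $\N$ is decidable, by normalization.

We interpret terms in the Scott model, with its order $\sqsubseteq$. This model is adequate \cite{Plo77}, so $M=n$ means both that $M$ denotes $n$ and that it evaluates to $n$. A term of type $\N$ \emph{converges} in an environment if its value there is not $\bot$. Closed terms are \emph{equivalent}, $M\simeq M'$, if $M\vec a=M'\vec a$ for all complete lists $\vec a$ of closed arguments. By the context lemma \cite{Mil77}, this is observational equivalence.

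The compact strategies of the games models of PCF correspond to the \emph{finite forms} $p$, which are built from \emph{expressions} $e$ and \emph{calls} $H$, both of type $\N$:
\[ p ::= \lambda \vec x.\,e \qquad
e ::= \Omega \mid n \mid \kw{case}\ H\ \kw{of}\ (n_1\Rightarrow e_1\mid\cdots\mid n_k\Rightarrow e_k) \qquad
H ::= x\,p_1\cdots p_m . \]
The variable $x$ is the \emph{head} of the call. A case expression diverges if no branch matches. We use the following standard result \cite{AJM00,HO00,LN15}.

\begin{proposition}[Approximation]\label{approx}
The denotation of a closed term is the least upper bound of an increasing chain of denotations of closed finite forms.
\end{proposition}

\subsection{Security and Certification}

A \emph{program} is a closed term of a type $U\rarr T$, where $T=T_1\rarr\cdots\rarr T_k\rarr\N$. The first argument is secret. The other arguments and the result are public. Call two ground terms \emph{compatible} unless they converge to different numerals.

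\begin{definition}
A program $M$ is \emph{secure} if $M\,h\,\vec a$ and $M\,h'\,\vec a$ are compatible for all closed $h,h',\vec a$. It is \emph{robustly secure} if $K(M\,h)$ and $K(M\,h')$ are compatible for all closed $h,h'$ and $K:T\rarr\N$.
\end{definition}

The first is the usual termination-insensitive condition. The second, which implies it, allows the attacker any number of nested calls. Our negative result holds for both.

\begin{definition}
A \emph{certifier} at a given type is a recursively enumerable set of secure programs of that type. It is \emph{complete} if every secure program is equivalent to one of its members. An \emph{enforcer} is a computable map $E$ on programs of that type such that $E(M)$ is always secure, and $E(M)\simeq M$ whenever $M$ is secure.
\end{definition}

The erasures of the programs accepted by a sound type system form a certifier. The range of an enforcer is a complete certifier.

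\subsection{The Level Condition}

For comparison, we first dispose of the termination-sensitive policy, allowing levels to occur anywhere in a type. This subsection is not needed later.

A \emph{security type} has the form $A=A_1\rarr\cdots\rarr A_k\rarr\N_\ell$, where $\ell=\lev(A)$ belongs to a semilattice of levels, and information may flow upwards. The Level condition of \cite{AJ09} allows $A_i$ to be interrogated exactly when $\lev(A_i)\le\lev(A)$. Following the relational semantics of \cite{ABHR99}, we define by induction a set $\Sec(A)$ and a relation $\approx_A$ on closed terms of the underlying PCF type.
\begin{itemize}
\item $M\approx_A M'$ if $M\vec a=M'\vec a$ whenever $a_i\in\Sec(A_i)$ for all $i$.
\item $M\in\Sec(A)$ if $M\vec a=M\vec a'$ whenever $\ell\ge\lev(A)$ and $a_i\approx^{\ell}_{A_i}a_i'$ for all $i$.
\end{itemize}
Here $a\approx^\ell_B a'$ means that $a,a'\in\Sec(B)$, and that $a\approx_B a'$ if $\lev(B)\le\ell$. Now put
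\[ \pi_A\,M=\lambda\vec x.\,M\,\hat x_1\cdots\hat x_k,\qquad
\hat x_i=\begin{cases}\pi_{A_i}\,x_i&\text{if }\lev(A_i)\le\lev(A),\\ \Omega&\text{otherwise.}\end{cases} \]
Thus $\pi_A$ plays copy-cat on the moves which the Level condition allows, and discards the rest. It is a type-directed form of multi-execution \cite{DP10}.

\begin{proposition}\label{level}
For closed terms $M$ and $M'$:
\begin{enumerate}
\item $\pi_A M\in\Sec(A)$.
\item If $M\in\Sec(A)$, then $\pi_A M\approx_A M$.
\item If $M\approx_A M'$, then $\pi_A M\simeq\pi_A M'$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on $A$. Since $\Omega\in\Sec(A_i)$, part 1 at $A_i$ gives $\hat a_i\in\Sec(A_i)$ for every closed $a_i$. This proves part 3. If $a_i\approx^\ell_{A_i}a_i'$ with $\ell\ge\lev(A)$, then $\hat a_i\simeq\hat a_i'$, either by part 3 at $A_i$ or because both are $\Omega$. This proves part 1. If $a_i\in\Sec(A_i)$, then $\hat a_i\approx^{\lev(A)}_{A_i}a_i$, using part 2 at $A_i$. This proves part 2.
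\end{proof}

There is no conflict with the impossibility theorem of \cite{NPR18} for termination-sensitive enforcement. In that setting the termination of a computation with secret outputs is publicly visible, whereas here each result has its own level and is demanded separately.

\section{The Model}

\subsection{A Protection System}

An \emph{instance} $G$ is a pair of context-free grammars over a common terminal alphabet, with disjoint non-terminals and start symbols $S_1,S_2$. All productions have the form $A\rarr BC$, where $B$ and $C$ may be terminals or non-terminals. We say that $G$ is \emph{solvable} if the two languages intersect. By the standard reduction from Post's problem \cite{BPS61}, the solvable instances form a many-one complete recursively enumerable set.

The \emph{predicates} are the symbols of the grammars. A \emph{fact} has the form $P(u,v)$, where $P$ is a predicate and $u,v$ are \emph{names}. There are finitely many rules:
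\[ \begin{array}{lrcll}
\text{Start} & &\vdash& c(u,v) & c\text{ terminal; }u,v\text{ fresh and distinct}\\
\text{Extend} & c(u,v)&\vdash& c'(v,w) & c,c'\text{ terminal; }w\text{ fresh}\\
\text{Parse} & B(u,v),\ C(v,w)&\vdash& A(u,w) & A\rarr BC\text{ a production}\\
\text{Goal} & S_1(u,v),\ S_2(u,v)&\vdash& \kw{stop}
\end{array} \]
A \emph{derivation} is a possibly empty sequence $\Phi=(\varphi_1,\ldots,\varphi_t)$ of facts, each obtained from earlier ones by Start, Extend or Parse.

\begin{lemma}\label{goal}
$G$ is solvable if and only if Goal applies to two facts of some derivation.
\end{lemma}
\begin{proof}
Given a common word, lay it out by Start and Extend, and parse it in both grammars. Conversely, view the terminal facts of a derivation as labelled edges. They form a forest, since each points to a fresh name. By induction, a fact $A(u,w)$ occurs only if there is a path from $u$ to $w$ whose label is generated by $A$. The premises of Goal therefore describe the same path.
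\end{proof}

\subsection{Rows}

We represent a name by a bit, and consider all choices of these bits at once. Let $V=\{0,1\}^2$. A derivation $\Phi$ of length $t$ has \emph{rows} $\vec w\in V^t$ in each of two \emph{modes}.
\begin{itemize}
\item A \emph{data row} is obtained by choosing a function $\nu$ from names to $\{0,1\}$, and putting $w_j=(\nu(u),\nu(v))$ when $\varphi_j=P(u,v)$.
\item Every element of $V^t$ is a \emph{free row}.
\end{itemize}
For a mode $m$ and a rule $r$ with $k$ premises, we define a partial function $\delta^m_r$ from $V^k$ to subsets of $V$. In the data mode it is given by
\[ \begin{array}{lrcll}
\text{Start} & ()&\mapsto& V\\
\text{Extend} & (p,q)&\mapsto&\{(q,0),(q,1)\}\\
\text{Parse} & (p,q),(q',p')&\mapsto&\{(p,p')\}&\text{provided }q=q'\\
\text{Goal} & v,v'&\mapsto&\varnothing&\text{provided }v=v'.
\end{array} \]
In the free mode it is total, with constant value $\varnothing$ for Goal and $V$ for the other rules.

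\begin{lemma}\label{rows}
Let $\varphi_{j_1},\ldots,\varphi_{j_k}$ be facts of $\Phi$ whose predicates are those of the premises of $r$.
\begin{enumerate}
\item The rule $r$ applies to these facts if and only if $\delta^{\data}_r(w_{j_1},\ldots,w_{j_k})$ is defined for every data row $\vec w$.
\item Suppose that $r$ applies and is not Goal, and let $\Phi'$ be $\Phi$ extended by the conclusion. The $m$-rows of $\Phi'$ are exactly the sequences $\vec w\,w'$, where $\vec w$ is an $m$-row of $\Phi$ and $w'\in\delta^m_r(w_{j_1},\ldots,w_{j_k})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two names are equal if and only if every $\nu$ gives them the same bit. This proves part 1. For part 2, the bits of fresh names may be chosen arbitrarily, while those of old names are copied from the premises. The free mode is immediate.
\end{proof}

\subsection{The Terms}

A \emph{mark} is one of the symbols $\circ$ and $\star$, or a pair $(P,v)$ with $P$ a predicate and $v\in V$. We identify rules, marks and modes with numerals, and $V$ with $\{0,1,2,3\}$. We write $[s=s']$ for $1$ if $s=s'$, and for $0$ otherwise.

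A fact is passed as a tuple of five ground arguments: a \emph{tag}, and a \emph{rail} for each $v\in V$. Two kinds of tuple will be used.
\begin{itemize}
\item For a mark $s$ and a predicate $P$, the tuple $\gamma^s(P)$ has tag $\bot$, and its rail $v$ is $[s=(P,v)]$, for each $v\in V$.
\item For $v\in V$, the tuple $\gamma(v)$ has tag $v$, its rail $v$ is $0$, and its other rails are $\bot$.
\end{itemize}
Writing $\N^5\rarr\sigma$ for five curried ground arguments, we set
\[ \rho=\N\rarr\N^5\rarr\N^5\rarr(\N^5\rarr\N)\rarr\N,\qquad \tau=\rho\rarr\N\rarr\N\rarr\N . \]
These types have orders two and three, and are independent of $G$.

An element of type $\rho$ receives a rule $r$, two premises, and a continuation $f$ expecting the conclusion. We define such elements $C_s$, for each mark $s$, and $D_m$, for each mode $m$. Suppose that $r$ has premise predicates $P_1,\ldots,P_k$ and, unless it is Goal, conclusion predicate $Q$.
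\begin{itemize}
\item $C_s\,r\,y^1y^2f=[s=\star]$ if $y^i\sqsupseteq\gamma^s(P_i)$ for all $i\le k$, and either $r$ is Goal or $f\,\gamma^s(Q)=[s=\star]$.
\item $D_m\,r\,y^1y^2f=0$ if there are $v_1,\ldots,v_k\in V$ such that $y^i\sqsupseteq\gamma(v_i)$ for all $i\le k$, $\delta^m_r(\vec v)$ is defined, and $f\,\gamma(w)=0$ for all $w\in\delta^m_r(\vec v)$.
\end{itemize}
Here and below, the value is $\bot$ in all cases not listed. Each condition is a finite sequence of tests, with $D_m$ finding $v_i$ by reading the tag of $y^i$. So $C_s$ and $D_m$ are defined by recursion-free terms. Informally, $D_m$ computes with rows, while the $C_s$ check where the rails came from.

\begin{lemma}\label{test}
Let $E$ be $C_s$ or $D_m$. One can construct a recursion-free term of type $\rho\rarr\N$ which converges on $R$ exactly when $R\sqsupseteq E$.
\end{lemma}
\begin{proof}
The set of argument lists on which $E$ converges is the upward closure of finitely many lists. There is one for each $r$ in the case of $C_s$, and one for each $r$ and $\vec v\in\mathrm{dom}\,\delta^m_r$ in the case of $D_m$. Each consists of $r$, the tuples named in the definition (with $\bot$ in unused positions), and the least $f$ taking the required values.

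This $f$ is definable. For Goal it is $\Omega$. Otherwise, for $C_s$ it tests that its argument is above $\gamma^s(Q)$. For $D_m$ it reads a tag $w$, and tests that $w\in\delta^m_r(\vec v)$ and that its argument is above $\gamma(w)$. By monotonicity, $R\sqsupseteq E$ if and only if $R$ agrees with $E$ on these finitely many lists.
\end{proof}

We can now define recursion-free terms $F_0,F_1:\tau$ and $X_0,X_1:\tau\rarr\N$:
\[ \begin{array}{lcll}
F_0\,R\,a\,b&=&[a=\star]&\text{if $a$ is a mark and }R\sqsupseteq C_a,\\
F_1\,R\,a\,b&=&0&\text{if $b$ is a mode and }R\sqsupseteq D_b,\\[2pt]
X_0\,F&=&0&\text{if }F\,C_s\,s\,\bot=[s=\star]\text{ for every mark }s,\\
X_1\,F&=&1&\text{if }F\,D_m\,\bot\,m=0\text{ for both modes }m.
\end{array} \]
Our program, of type $\N\rarr\tau\rarr\N$, is
\[ M_G=\lambda h.\ \kw{if}\ h=0\ \kw{then}\ X_0\ \kw{else}\ X_1 . \]
All these terms are computed from $G$. We say that a program $M$ \emph{passes the tests of $G$} if
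\[ M\,0\,F_0=0\qquad\text{and}\qquad M\,1\,F_1=1 . \]
By construction, $M_G$ passes them.

\subsection{Runs}

Given a derivation $\Phi$ of length $t$, take variables $R:\rho$ and $a,b:\N$, and a tuple $x^j$ of five ground variables for each $j\le t$. We write $x^j_v$ for rail $v$ of $x^j$, and $\mathrm{pr}(j)$ for the predicate of $\varphi_j$. The \emph{runs} of $\Phi$ are the following environments, each with a \emph{target} value:
\[ \begin{array}{l|cccc|c}
 & R & a & b & x^j & \text{target}\\ \hline
\text{the \emph{check run} }c_s\text{, for a mark }s & C_s & s & \bot & \gamma^s(\mathrm{pr}(j)) & [s=\star]\\
\text{the \emph{row run} for an $m$-row }\vec w & D_m & \bot & m & \gamma(w_j) & 0
\end{array} \]

\begin{proposition}\label{solvable}
If $G$ is solvable, there is a closed term $F_*$ with $F_0\sqsubseteq F_*$ and $F_1\sqsubseteq F_*$. Hence no secure program passes the tests of $G$.
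\end{proposition}
\begin{proof}
By Lemma~\ref{goal}, take a derivation $(\varphi_1,\ldots,\varphi_n)$ to which Goal applies. For $t<n$, let $r_t$ be the rule producing $\varphi_{t+1}$, and let $r_n$ be Goal. Define terms $e_n,\ldots,e_0$ by
\[ e_t=R\ r_t\ x^{j_1}\ x^{j_2}\ (\lambda x^{t+1}.\,e_{t+1}),\qquad e_{n+1}=\Omega, \]
where $j_1,j_2\le t$ index the premises used by $r_t$, and unused premise positions are filled with $\Omega$.

By downward induction, $e_t$ returns the target in every run of $(\varphi_1,\ldots,\varphi_t)$. For check runs this holds because the predicates match, and for row runs it follows from Lemma~\ref{rows}.

Put $F_*=\lambda R\,a\,b.\,e_0$. This term ignores $a$ and $b$, and it returns $[s=\star]$ on $C_s$ and $0$ on $D_m$. By monotonicity it lies above $F_0$ and $F_1$. If $M$ passes the tests, then $M\,0\,F_*=0$ and $M\,1\,F_*=1$, so $M$ is not secure.
\end{proof}

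\section{Non-Interference Results}

\subsection{The No-Forgery Theorem}

We must now show that, if $G$ is unsolvable, no attacker can exploit $M_G$. An attacker may call the program again while one call is in progress, so we have to allow for the variables belonging to enclosing calls.

\begin{definition}
A \emph{quiet pair} consists of environments $\theta,\theta'$ on the same variables. There is a distinguished variable $X$ with $\theta(X)=X_0$ and $\theta'(X)=X_1$. For every other variable $z$, either one of $\theta(z),\theta'(z)$ is $\bot$, or neither returns any numeral other than $0$, on any arguments.

A \emph{system} consists of a quiet pair and a derivation $\Phi$, with $R,a,b,x^j$ chosen outside the domain of the pair. Its runs are those of $\Phi$, with $\theta$ adjoined to each check run and $\theta'$ to each row run.
\end{definition}

In any system, \emph{$(c_\circ,d)$ is again a quiet pair for every row run $d$}. Indeed, $C_\circ$ and $D_m$ return only $0$. The variable $a$ is $\bot$ in $d$, while $b$ and the tags are $\bot$ in $c_\circ$. The rails are $0$ or $\bot$ in both.

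\begin{theorem}[No-Forgery]\label{noforge}
Let $G$ be unsolvable, and let $H$ be a call.
\begin{enumerate}
\item[(a)] If $H$ has head $X$, it does not converge in both environments of any quiet pair.
\item[(b)] If $H$ has head $R$, it does not converge in all the runs of any system.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both parts, for all quiet pairs and all systems, by induction on the size of $H$. Call an expression or call \emph{small} if it is smaller than $H$. We first draw three consequences of the induction hypothesis, valid in every system.

\medskip\noindent\textbf{Claim 1.} \emph{A small call or expression which converges in $c_\circ$ and in a row run $d$ has the same value in both.}

The pair $(c_\circ,d)$ is quiet. For a call, the head is not $X$, by (a). It is not $\bot$ on either side, so both values are $0$. For an expression, it follows by structural induction that both evaluations take the same branches.

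\medskip\noindent\textbf{Claim 2.} \emph{Let $\mathcal K$ be a set of marks containing $\circ$. Let $e$ be a small expression which converges in $c_s$ for all $s\in\mathcal K$, not always to the same value. Then $e$ contains a call $H'$ which converges in these $c_s$, and in every row run in which $e$ converges, and for which one of the following holds:}
\begin{enumerate}
\item[(i)] \emph{$H'$ diverges in every row run;}
\item[(ii)] \emph{$H'$ has head $R$, and $\star\in\mathcal K$;}
\item[(iii)] \emph{$H'$ is a rail $x^j_v$, and $(\mathrm{pr}(j),v)\in\mathcal K$.}
\end{enumerate}

The expression $e$ must be a case expression. Its first call converges wherever $e$ does. Suppose that this call has the same value $n$ in all $c_s$ with $s\in\mathcal K$. By Claim~1 it also has value $n$ in every row run in which $e$ converges. We may then replace $e$ by its branch for $n$. Continuing in this way, we reach a call $H'$ with the stated convergence properties, whose value is not the same in all these $c_s$.

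Assume that (i) fails, and consider the head of $H'$. It is not $a$, which is $\bot$ in row runs. It is not $b$ or a tag, which are $\bot$ in check runs. Nor is it a variable $z$ of the quiet pair: both $\theta(z)$ and $\theta'(z)$ would differ from $\bot$, so $\theta(z)$ could return only $0$, as is also the case for $z=X$. Thus the head is $R$ or a rail $x^j_v$. The value of $H'$ in $c_s$ is then $[s=\star]$ or $[s=(\mathrm{pr}(j),v)]$ respectively. As this value varies over $\mathcal K$, we obtain (ii) or (iii).

\medskip\noindent\textbf{Claim 3.} \emph{A small expression which converges in all runs has the same value in all of them. In particular, it does not return the target in all runs.}

By Claim~1 it suffices to compare the check runs. If their values differ, Claim~2, applied to the set of all marks, gives a small call which converges in all runs. Case (i) is impossible, since there is a row run. Case (ii) contradicts the induction hypothesis (b). Case (iii) is impossible, since $x^j_v$ diverges in the run for a free row with $w_j\ne v$. For the last assertion, note that $c_\circ$ and $c_\star$ have different targets.

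\medskip\noindent\textbf{Part (a).} Suppose that $H=X(\lambda R\,a\,b.\,e)$ converges in both $\theta$ and $\theta'$, with the bound variables chosen fresh. By the definitions of $X_0$ and $X_1$, the expression $e$ returns the target in all runs of the system given by $\theta,\theta'$ and the empty derivation. This contradicts Claim~3.

\medskip\noindent\textbf{Part (b).} Suppose that
\[ H=R\ e_0\ y^1\ y^2\ (\lambda x^{t+1}.\,e') \]
converges in all runs of a system with derivation $\Phi=(\varphi_1,\ldots,\varphi_t)$. Here $y^1,y^2$ are tuples of expressions. Since $C_s$ and $D_m$ are strict in their first argument, $e_0$ converges in all runs. By Claim~3 it has a constant value, which must be a rule $r$. Let its premise predicates be $P_1,\ldots,P_k$.

Fix $i\le k$. Let $g$ be the tag of $y^i$, and $g_v$ its rails. By the definition of $C_s$, the expression $g_v$ has value $0$ in $c_\circ$ and value $1$ in $c_{(P_i,v)}$. Apply Claim~2 with $\mathcal K=\{\circ,(P_i,v)\}$. Case (ii) cannot occur. In case (i), $g_v$ diverges in every row run, and we leave $j(v)$ undefined. In case (iii) we get an index $j(v)\le t$ such that
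\begin{equation}\label{rail}
\mathrm{pr}(j(v))=P_i,\quad\text{and $g_v$ converges in the run for a row $\vec w$ only if } w_{j(v)}=v .
\end{equation}
On the other hand, by the definition of $D_m$,
\begin{equation}\label{cover}
\text{in each row run, $g$ has a value $v\in V$, and $g_v$ converges.}
\end{equation}

We claim that the four indices $j(v)$ are defined and equal. If not, then for each $j\le t$ we can choose $w_j\in V$ such that $j(w_j)$ is undefined or different from $j$. Consider the run for the free row $\vec w$. By (\ref{cover}) some $g_v$ converges there. Hence $j=j(v)$ is defined, and $w_j=v$ by (\ref{rail}). But then $j(w_j)=j$, contrary to our choice.

Write $j_i$ for the common index. By (\ref{rail}) and (\ref{cover}), $\mathrm{pr}(j_i)=P_i$, and the tag of $y^i$ has value $w_{j_i}$ in the run for any row $\vec w$, of either mode.

Since $H$ converges in every data row run, $\delta^{\data}_r(w_{j_1},\ldots,w_{j_k})$ is always defined. By Lemma~\ref{rows}, $r$ applies to $\varphi_{j_1},\ldots,\varphi_{j_k}$. By Lemma~\ref{goal}, $r$ is not Goal. Let $\Phi'$ be $\Phi$ extended by the conclusion.

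The condition which $C_s$ imposes on its last argument now says that $e'$ returns the target in the check run $c_s$ of $\Phi'$. By Lemma~\ref{rows} again, the conditions which the $D_m$ impose say that $e'$ returns the target in every row run of $\Phi'$. This contradicts Claim~3 for the extended system.
\end{proof}

\begin{proposition}\label{unsolvable}
If $G$ is unsolvable, then $M_G$ is robustly secure.
\end{proposition}
\begin{proof}
The possible values of $M_G\,h$ are $\bot$, $X_0$ and $X_1$. By monotonicity, it suffices to show that $K X_0=n$ and $K X_1=n'$ imply $n=n'$. By Proposition~\ref{approx} we may take $K$ to be a closed finite form $\lambda X.\,e$. If $e$ were a case expression, its first call would have head $X$, and would converge in both $[X\mapsto X_0]$ and $[X\mapsto X_1]$. These environments form a quiet pair, so Theorem~\ref{noforge} rules this out. Hence $e$ is a numeral.
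\end{proof}

\subsection{Incompleteness}

\begin{theorem}[Incompleteness]\label{incomplete}
Let $\mathcal T$ be a certifier at the fourth-order type $\N\rarr\tau\rarr\N$. From an index for $\mathcal T$ one can compute an instance $G$ such that:
\begin{enumerate}
\item The recursion-free program $M_G$ is robustly secure, and passes the tests of $G$.
\item No member of $\mathcal T$ passes the tests of $G$. In particular, none is equivalent to $M_G$.
\end{enumerate}
Hence there is no complete certifier, and no enforcer, at this type.
\end{theorem}
\begin{proof}
Let $W$ be the set of instances whose tests are passed by some member of $\mathcal T$. Passing the tests is witnessed by two terminating evaluations. So $W$ is recursively enumerable, with an index computable from one for $\mathcal T$. By Proposition~\ref{solvable}, every instance in $W$ is unsolvable.

The set of unsolvable instances is the complement of a many-one complete recursively enumerable set, and so is productive \cite{Rog67}. That is, from the index of $W$ we can compute an unsolvable $G\notin W$. Proposition~\ref{unsolvable} gives part 1, and $G\notin W$ is part 2.
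\end{proof}

Note that $\mathcal T$ need only be sound for the weaker notion of security, while the behaviour it misses satisfies the stronger one.

\begin{corollary}
For any consistent, recursively axiomatized theory containing Peano arithmetic, there is a robustly secure recursion-free program such that no equivalent program can be proved secure in the theory.
\end{corollary}
\begin{proof}
Insecurity is witnessed by two finite computations, which the theory can verify. By consistency, the provably secure programs are therefore secure, and they form a certifier.
\end{proof}

\subsection{Loader's Theorem}

\begin{corollary}\label{loader}
The following problems about closed recursion-free terms are undecidable:
\begin{enumerate}
\item whether two terms of type $\tau$ have a common definable upper bound;
\item whether a term of type $\tau\rarr\N$ is equivalent to $\Omega$.
\end{enumerate}
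\end{corollary}
\begin{proof}
If a closed $F$ lies above $F_0$ and $F_1$, then $X_0F=0$ and $X_1F=1$. If $G$ is solvable, such an $F$ exists by Proposition~\ref{solvable}. If $G$ is unsolvable, then $X_0F$ and $X_1F$ never both converge, by Proposition~\ref{unsolvable}. This proves part 1. For part 2, use $\lambda F.\ \kw{case}\ X_0F\ \kw{of}\ (0\Rightarrow X_1F)$.
\end{proof}

In our construction all results and rails are bits. The only other numerals are rules, marks and tags, which occur as ground arguments. Replace each such argument by a tuple of Boolean arguments, which are all read when it is read and all undefined when it is undefined. The proof of Theorem~\ref{noforge} is unchanged, except that Claim~3 is applied to each bit of $e_0$. The types now depend on $G$, but their orders are the same. Part 2 then becomes Loader's theorem for finitary PCF \cite{Loa01}.

\section{Semantic vs.\ Syntactic Security Below Order Four}

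We now show that order four is the least at which incompleteness can occur. The enforcer will run a program under increasing resource bounds, and allow each increase only after checking that it is safe.

Let $g$ be a total computable predicate on numbers, given as a PCF term. Define
\[ \psi^g_\N\,x=\kw{if}\ g(x)\ \kw{then}\ x\ \kw{else}\ \Omega,\qquad
\psi^g_{\sigma\rarr\sigma'}\,f=\lambda x.\,\psi^g_{\sigma'}(f(\psi^g_\sigma\,x)), \]
\[ Y^g f=Z\,0,\quad\text{where}\quad Z\,k=\kw{if}\ g(k)\ \kw{then}\ f(Z(k+1))\ \kw{else}\ \Omega . \]
Put $M^g=\psi^g(M[Y^g/Y])$. If $g$ is always true, then $M^g$ has the same denotation as $M$.

If $g(k)$ holds exactly for $k<n$, then $\psi^g$ denotes a projection $\psi^n$, and $Y^gf$ denotes $f^n(\bot)$. Both have recursion-free definitions. So in this case $M^g$ has the same denotation as a recursion-free term $M^{(n)}$, computable from $M$ and $n$. The $M^{(n)}$ form an increasing chain, with $M^{(0)}=\bot$ and least upper bound $M$.

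The next lemma is a form of the decidability of second-order definability, due to Sieber \cite{Sie92} and Stoughton \cite{Sto94}. We include a direct proof.

\begin{lemma}\label{list}
Given $n$ and a type $\sigma$ of order at most two, one can compute a finite list $L_\sigma$ of closed recursion-free terms of the form $\psi^n p$, such that for every closed $a:\sigma$, the term $\psi^n a$ is equivalent to a member of $L_\sigma$.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma_1\rarr\cdots\rarr\sigma_k\rarr\N$, and suppose inductively that we have the lists $L_{\sigma_i}$. Let $W$ be their product. The \emph{table} of $a$ is the function $\vec w\mapsto\psi^n(a\,\vec w)$ from $W$ to $\{\bot,0,\ldots,n-1\}$. It determines $\psi^na$ up to equivalence. Since $W$ is finite, Proposition~\ref{approx} shows that every table is that of a finite form $\lambda\vec x.\,e$.

Each $\sigma_i$ has order at most one, so $e$ contains no binders. It is $\Omega$, a numeral, or
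\[ \kw{case}\ x_i\,e_1\cdots e_m\ \kw{of}\ (c\Rightarrow e'_c)_c , \]
with all the subexpressions in the same variables $\vec x$. A member of $L_{\sigma_i}$ treats arguments $\ge n$ as $\bot$, and returns only numerals below $n$. So the table of a case expression can be computed from $i$, the tables of the $e_j$, and the tables of the $e'_c$ with $c<n$.

Start with the constant tables, and close under these finitely many operations, keeping one finite form $p$ for each table. There are finitely many tables, so this process terminates.
\end{proof}

\begin{theorem}\label{positive}
There is an enforcer, and hence a complete certifier, at every program type of order at most three.
\end{theorem}
\begin{proof}
Let $M$ be a program of such a type. Its arguments have order at most two, and
\[ M^{(n)}\,h\,a_1\cdots a_k=M^{(n)}(\psi^nh)(\psi^na_1)\cdots(\psi^na_k). \]
By Lemma~\ref{list}, security of $M^{(n)}$ can be decided by evaluating finitely many recursion-free terms. Thus
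\[ g(k)\;\equiv\;\text{$M^{(k+1)}$ is secure} \]
is a total computable predicate, and a PCF term for it can be computed from $M$. Define $E(M)=M^g$.

Any program below a secure program is secure. So if $M$ is secure, then $g$ is always true, and $E(M)\simeq M$. Suppose instead that $M$ is insecure. By continuity, a violation occurs already in some $M^{(n+1)}$; choose the least such $n$. Then $g(k)$ holds exactly for $k<n$. Hence $E(M)\simeq M^{(n)}$, which is secure, by the choice of $n$ or because $M^{(0)}=\bot$.
\end{proof}

\section{Further Directions}

Theorems~\ref{incomplete} and~\ref{positive} locate exactly the order at which termination-insensitive security in PCF ceases to have a complete certifier. Some neighbouring questions are not settled by them.
\begin{itemize}
\item The incompleteness theorem concerns components which are certified before their public inputs are supplied. It uses only the monotonicity of an implementation and the effectiveness of its evaluation, so it applies also to implementations using parallel-or, with the inputs still drawn from PCF. It does not cover monitors which use state to observe how an input computes, or which inspect its code. One would like to know the weakest effect that restores completeness.
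\item For robust security we have incompleteness at order four, but we have not determined the least order at which it occurs.
\item Soundness is often proved by a compositional logical relation which implies robust security. We have not addressed whether a certifier can be complete for the programs satisfying that relation.
\item The marking argument of Theorem~\ref{noforge} needs little more than the fact that a sequential term has a first call. It may be useful for other definability problems in game semantics, including those for the polymorphic and classical type theories suggested in \cite{AJ09}.
\end{itemize}

\end{document}
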